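\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\Ce}{\mathrm{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of an inverse mean ergodic theorem]
{A short proof of the inverse mean ergodic theorem with rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce the inverse mean ergodic theorem of Gomilko and Tomilov directly
from the definition of the functional calculus, by writing a Stieltjes
function as a mixture of Ces\`aro means. The argument works under a strictly
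weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex
Banach space $X$, and suppose that $\ran(A)$ is dense. Then the Ces\`aro means
\[
\Ce_t(A)x:=\frac1t\int_0^t T(s)x\,ds,\qquad t>0,
\]
tend to zero as $t\to\infty$ for each $x\in X$. This note is about what the
speed of that convergence reveals about $x$.

Results of this kind, known as \emph{inverse theorems}, go back to Browder
\cite{Bro58} and to Butzer and Westphal \cite{BuWe71}, who treated the rate
$1/n$ in discrete time. For slower rates see, for instance, \cite{DerLin01}
and \cite{CoCuLi}. A general inverse theorem for semigroups was found by
Gomilko and Tomilov \cite{GT}. It concerns Stieltjes functions
\begin{equation}\label{stieltjes}
g(z)=\int_{0+}^\infty\frac{\mu(ds)}{z+s},\qquad\text{where}\quad
\mu\ge0,\quad \int_{0+}^\infty\frac{\mu(ds)}{1+s}<\infty,
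\end{equation}
with $g(0+)=\infty$. By the direct theorem of Gomilko, Haase and Tomilov
\cite{GHT}, every $x\in\dom(g(A))$ satisfies
$\|\Ce_t(A)x\|=\mathrm{O}(1/g(1/t))$. The main result of \cite{GT}, Theorem
3.4 there, is the following partial converse: \emph{if
\begin{equation}\label{GTcond}
\int_1^\infty\frac{|g'(1/t)|}{t^2}\,\|\Ce_t(A)x\|\,dt<\infty,
\end{equation}
then $x\in\dom(g(A))$.}

The proof in \cite{GT}, the only earlier one that we know of, turns
\eqref{GTcond} into an estimate for the resolvent. It then appeals to the
sufficiency part of Hirsch's criterion \cite[Theorem 2]{HirschFA}, which
describes domains through integrals of resolvents. That criterion belongs to
another functional calculus, the one built in \cite{HirschInt} for sectorial
operators, and it has to be applied to $A^{-1}$. So the two calculi must first
be identified. This takes Phillips' formula for Bernstein functions of $A$,
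the duality between Stieltjes and complete Bernstein functions, and two
statements on cores; see \cite[Theorems 2.1, 2.2, 2.5 and 2.8]{GT}.

We show that all of these tools can be dropped. There is an explicit weight
$w\ge0$ such that $g$ is the integral, against $w(t)\,dt$, of the scalar
Ces\`aro means. Condition \eqref{GTcond} makes the corresponding vector
integral
\[
y=\int_0^\infty \Ce_t(A)x\,w(t)\,dt
\]
converge, and one multiplication by $z/(1+z)$ shows that $g(A)x=y$. The whole
argument consists of Lemma \ref{scalar} and Theorem \ref{main}, and it uses
only the definitions recalled in Section \ref{prelim}. It also replaces
\eqref{GTcond} by a weaker condition, which is shown in Section
\ref{optimality} to be optimal for every $g$.

The ingredients have precedents. The kernel $ste^{-st}$ and its comparison
with $(1+st)^{-2}$ are taken from the proof in \cite{GT}, and the weight $w$
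occurs in \cite[Proposition 3.11]{GT}, a result which again rests on
\cite{HirschFA}. Formula \eqref{mixture} below is the classical
L\'evy--Khintchine representation of $zg(z)$, divided by $z$; see
\cite[Chapter 6]{SSV}. Identifying a vector integral by means of a regularizer
is a known device, used in \cite[Theorem 2.3]{GHT} for Abel integrals of the
orbit $T(\cdot)x$ (see also \cite{HaTo10} for discrete time). That $z/(1+z)$
regularizes $g$, which we reprove on the way, is known from
\cite[Lemma 2.5]{GHT}. Our contribution is to apply the device to the Ces\`aro
means themselves, so that the passage through Hirsch's theory becomes
unnecessary.

\subsection{Some notation}
The symbols $\dom(A)$ and $\ran(A)$ stand for the domain and the range of $A$,
and $\mathbb C_+$ for the open right half-plane. A function of the form
\eqref{stieltjes} is regarded as a holomorphic function on $\mathbb C_+$.
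Vector integrals are Bochner integrals. Statements in \cite{GT} and \cite{GHT}
are numbered as in the arXiv versions.

\section{Preliminaries}\label{prelim}

\subsection{Functional calculus: the definition of $g(A)$}
We use the same definition as \cite{GT}; see \cite[Chapter XV]{HilPhi} and
\cite[Chapter 1]{Haa2006}. The Laplace transforms
$f(z)=\int_{[0,\infty)}e^{-sz}\,\nu(ds)$ of bounded complex measures $\nu$
form a Banach algebra $\Wip$ of holomorphic functions on $\mathbb C_+$, with
norm $\|f\|:=|\nu|([0,\infty))$. Clearly $|f(z)|\le\|f\|$ on $\mathbb C_+$.
The formula
\[
f(A)x:=\int_{[0,\infty)}T(s)x\,\nu(ds)
\]
defines a continuous homomorphism from $\Wip$ into the bounded operators on
$X$, the Hille--Phillips calculus.

A \emph{regularizer} for a holomorphic function $g$ on $\mathbb C_+$ is an
element $r\in\Wip$ such that $rg\in\Wip$ and $r(A)$ is injective. If there is
one, then $g(A):=r(A)^{-1}(rg)(A)$, and this does not depend on the choice of
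$r$. In other words,
\begin{equation}\label{def}
x\in\dom(g(A))\ \text{ and }\ g(A)x=y
\quad\Longleftrightarrow\quad (rg)(A)x=r(A)y.
\end{equation}

\subsection{Ces\`aro means and the regularizer}
From now on let
\[
c_t(z):=\frac{1-e^{-tz}}{tz},\quad t>0,\qquad\text{and}\qquad
r(z):=\frac{z}{1+z}=1-\frac1{1+z}.
\]
The function $c_t$ is the Laplace transform of $t^{-1}1_{[0,t]}$. Hence
$c_t(A)=\Ce_t(A)$, $\|c_t\|=1$, and $t\mapsto c_t$ is continuous from
$(0,\infty)$ to $\Wip$. The function $(1+z)^{-1}$ is the Laplace transform of
$e^{-s}$, so it has norm $1$. Hence $\|r\|\le2$ and $r(A)=A(I+A)^{-1}$.

If $\ran(A)$ is dense, then $A$, and therefore $r(A)$, is injective. Indeed,
the identity $\Ce_t(A)Au=(u-T(t)u)/t$, $u\in\dom(A)$, shows that the uniformly
bounded operators $\Ce_t(A)$ tend strongly to zero, while they fix every
vector in the kernel of $A$.

\section{Rates and domains in the mean ergodic theorem}\label{rates}

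Throughout this section $-A$ generates a bounded $C_0$-semigroup on $X$,
$\ran(A)$ is dense, and $g$ is given by \eqref{stieltjes}. We do not need to
assume that $g(0+)=\infty$. Put
\[
w(t):=\int_{0+}^\infty st\,e^{-st}\,\mu(ds),\qquad t>0.
\]
We first record two scalar properties of this weight.

\begin{lemma}\label{scalar}
One has
\begin{equation}\label{mixture}
g(z)=\int_0^\infty c_t(z)\,w(t)\,dt,\qquad z>0,
\end{equation}
and
\begin{equation}\label{compare}
w(t)\le 6\,\frac{|g'(1/t)|}{t^2},\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
For $s,z>0$,
\[
\int_0^\infty c_t(z)\,st\,e^{-st}\,dt
=\frac sz\Big(\frac1s-\frac1{z+s}\Big)=\frac1{z+s}.
\]
Integration against $\mu$ gives \eqref{mixture}, by Tonelli's theorem. Next,
the Taylor series of $e^\tau$ shows that $\tau(1+\tau)^2\le6e^\tau$ for
$\tau\ge0$. Taking $\tau=st$ we get
\[
w(t)\le6\int_{0+}^\infty\frac{\mu(ds)}{(1+st)^2}
=6\,\frac{|g'(1/t)|}{t^2}.\qedhere
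\]
\end{proof}

By \eqref{compare}, condition \eqref{GTcond} implies condition \eqref{wcond}
below. The next statement therefore contains \cite[Theorem 3.4]{GT}.

\begin{theorem}\label{main}
Suppose that $x\in X$ satisfies \eqref{GTcond} or, more generally,
\begin{equation}\label{wcond}
\int_1^\infty\|\Ce_t(A)x\|\,w(t)\,dt<\infty.
\end{equation}
Then $x\in\dom(g(A))$ and
\[
g(A)x=\int_0^\infty \Ce_t(A)x\,w(t)\,dt.
\]
\end{theorem}

\begin{proof}
Since $e^t\ge1+t$, we have $c_t(1)\ge1/(1+t)$, and \eqref{mixture} with $z=1$
gives
\begin{equation}\label{finite}
\int_0^\infty\frac{w(t)}{1+t}\,dt\le g(1)<\infty.
\end{equation}
In particular $w$ is integrable on $(0,1)$. As the means are bounded,
\eqref{wcond} shows that $y:=\int_0^\infty\Ce_t(A)x\,w(t)\,dt$ converges
absolutely.

Each of the functions $rc_t$ and $t\,rc_t=(1-e^{-tz})(1+z)^{-1}$ has norm at
most $2$ in $\Wip$, so $\|rc_t\|\le4/(1+t)$. By \eqref{finite}, the integral
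$\int_0^\infty rc_t\,w(t)\,dt$ converges absolutely in $\Wip$. By
\eqref{mixture}, its value agrees with $rg$ on $(0,\infty)$, and hence on
$\mathbb C_+$. Thus $r$ is a regularizer for $g$. Applying the bounded linear
map $f\mapsto f(A)x$ to this integral, we obtain
\begin{equation}\label{key}
(rg)(A)x=\int_0^\infty r(A)\Ce_t(A)x\,w(t)\,dt.
\end{equation}
The right-hand side equals $r(A)y$, and \eqref{def} finishes the proof.
\end{proof}

\begin{remark}
Since $|g'(\tau)|\le g(\tau)/\tau$ for $\tau>0$, the theorem applies whenever
$\int_1^\infty t^{-1}g(1/t)\|\Ce_t(A)x\|\,dt<\infty$. This is the version
stated in the introduction of \cite{GT}. Note also that the density of
$\ran(A)$ was used only to know that $A$ is injective.
\end{remark}

The same proof covers conditionally convergent integrals.

\begin{corollary}\label{weak}
Let $x\in X$ and $y_N:=\int_0^N\Ce_t(A)x\,w(t)\,dt$. If $y_N\to y$ weakly
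along some sequence $N\to\infty$, then $x\in\dom(g(A))$ and $g(A)x=y$.
\end{corollary}

\begin{proof}
Formula \eqref{key} was derived without using \eqref{wcond}, so it holds for
every $x$. It shows that $r(A)y_N\to(rg)(A)x$. Hence $(rg)(A)x=r(A)y$, and
\eqref{def} applies.
\end{proof}

\begin{remark}
Let $m(t):=\int_{0+}^\infty e^{-st}\,\mu(ds)$, so that $w(t)=-tm'(t)$.
According to \cite[Proposition 3.11]{GT}, $x\in\dom(g(A))$ if and only if
$tm(t)\Ce_t(A)x\to0$ as $t\to\infty$ and $\lim_{N\to\infty}y_N$ exists.
Corollary \ref{weak} shows that the first of these two conditions is
superfluous. In \cite[Theorem 3.12]{GT} this was proved, by a separate
argument, for $g(z)=z^{-\alpha}$ with $0<\alpha<1$.
\end{remark}

\section{Optimality of the domain condition}\label{optimality}

This section is not needed for the proof above. It compares \eqref{wcond} with
\eqref{GTcond} on the model used in \cite[Section 4]{GT}:
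\[
X=L_1(1,\infty),\qquad (Au)(s)=u(s)/s,\qquad (T(t)u)(s)=e^{-t/s}u(s).
\]
Here $\ran(A)$ is dense, and for $f\in\Wip$ the operator $f(A)$ is
multiplication by $f(1/s)$. By \eqref{def}, $u\in\dom(g(A))$ if and only if
$g(1/s)u(s)$ is integrable on $(1,\infty)$.

For $g$ with $g(0+)=\infty$, it is shown in \cite[Theorem 4.1]{GT} that
\eqref{GTcond} characterizes $\dom(g(A))$ in this model exactly when
$\int_0^tg(\tau)\,d\tau\le c\,tg(t)$ on $(0,1)$ for some $c>0$. For
\eqref{wcond} no restriction on $g$ is required.

\begin{proposition}\label{sharp}
Let $A$ be as above and let $g$ be any function of the form
\eqref{stieltjes}. Then $u\in L_1(1,\infty)$ belongs to $\dom(g(A))$ if and
only if it satisfies \eqref{wcond}.
\end{proposition}

\begin{proof}
We have $\|\Ce_t(A)u\|=\int_1^\infty c_t(1/s)|u(s)|\,ds$. By \eqref{mixture}
and Tonelli's theorem,
\[
\int_0^\infty\|\Ce_t(A)u\|\,w(t)\,dt=\int_1^\infty g(1/s)|u(s)|\,ds.
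\]
The part of the left-hand integral over $(0,1)$ is finite by \eqref{finite}.
\end{proof}

\begin{example}
Consider
\[
g(z)=\frac{z-1}{z\log z}=\int_0^1z^{-\alpha}\,d\alpha.
\]
This function has the form \eqref{stieltjes}, the density of $\mu$ being
$\pi^{-1}\int_0^1s^{-\alpha}\sin(\pi\alpha)\,d\alpha$. For $z>0$ the quantity
$tc_t(z)$ increases with $t$, so $\|\Ce_t(A)u\|\ge\|\Ce_1(A)u\|/t$ for
$t\ge1$. Therefore every $u\ne0$ satisfies
\[
\int_1^\infty\frac{|g'(1/t)|}{t^2}\,\|\Ce_t(A)u\|\,dt
\ge\|\Ce_1(A)u\|\int_0^1\!\int_1^\infty\alpha t^{\alpha-2}\,dt\,d\alpha
=\infty,
\]
because the inner integral equals $\alpha/(1-\alpha)$. Thus \eqref{GTcond}
holds only for $u=0$, whereas \eqref{wcond} holds on the whole dense subspace
$\dom(g(A))$. So Theorem \ref{main} is strictly stronger than
\cite[Theorem 3.4]{GT}.
\end{example}

\end{document}
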